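\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title[Jointly sharp bounds with multilayered selection]{Jointly sharp Horowitz--Manski--Lee bounds with multilayered sample selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When job training changes where people work, its wage effect within a firm is only partially identified. Kroft, Mourifi\'e and Vayalinkal (2024) bound this effect sharply, one firm at a time. This paper characterizes the joint identified set. For every assumption that rules out some moves between firms, a condition on the graph of permitted moves is necessary and sufficient for the firm-by-firm bounds to be jointly sharp. A stronger condition plays the same role when effects are averaged over covariates. When joint sharpness fails, every firm's interval can contain zero although the data imply a positive effect at some firm. Under the leading restrictions, one explicit formula gives both the joint set and the sharp bounds on the aggregate within-firm effect, for any number $K$ of firms. For bounded outcomes we also give confidence intervals for the aggregate that are valid in finite samples. Under strong monotonicity their excess length is of order $K/(\sigma\sqrt n)$, where $\sigma$ is the smallest feasible share of stayers, and this rate is minimax optimal.
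\end{abstract}
\maketitle

\section{Introduction}

A training program can raise wages by making workers more productive or by moving them to employers who pay more. The two channels call for different programs, so an evaluation should try to tell them apart. Random assignment does not achieve this, because training affects both whether a wage is observed and which firm pays it.

\citet{lee} handled the first difficulty by trimming the wage distribution, as in \citet{hm}. \citet{kmv}, henceforth KMV, addressed the second. In their model each worker selects one of $K$ firms or non-employment. Their Theorem 1 bounds the effect of training on the \emph{stayers} at each firm, who would work there with or without training. The theorem leaves three questions open. Its bounds are sharp for one parameter at a time, whereas the hypothesis that training works only through sorting concerns all firms at once. Its bound on the aggregate effect is the value of an unsolved optimization over response-type probabilities. And KMV leave inference on that aggregate to future work.

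The first contribution of this paper is to determine when the firm-by-firm bounds are jointly sharp (Theorem \ref{thm:joint}). For assumptions that exclude moves between firms, joint sharpness holds for all data if and only if the graph of permitted moves avoids a configuration that we call a parallel bottleneck. With covariates the graph must avoid every bottleneck. We also settle the question for each restriction that KMV propose. Their pointwise bounds are jointly sharp under three of the four. Under the fourth they need not be once $K\ge3$. With covariates and $K\ge2$, only strong monotonicity guarantees joint sharpness.

The second contribution is an explicit formula (Theorem \ref{thm:formula}). One function describes both the joint identified set and the aggregate bounds, with arbitrary covariates. For a class of restrictions that includes Lee's monotonicity and strong monotonicity, we express it through integrals of quantile differences. At most one constraint has to be enforced in each block of firms, however many firms the block contains.

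The third contribution is inference (Theorem \ref{thm:inf}). We give intervals with finite-sample coverage that allow ties, point masses and non-unique optimizers. We bound the amount by which they exceed the identified set, and we prove a matching lower bound under strong monotonicity.

Section \ref{sec:frame} sets up the model and Section \ref{sec:content} describes its empirical content. Section \ref{sec:main} contains the main results. Section \ref{sec:ill} gives two illustrations and Section \ref{sec:conc} concludes. The proofs are in the Appendix.

\subsection*{Related Literature}
First, the paper belongs to the literature on bounds for mixtures and principal strata \citep{hm,zr,lee}. For known weights, the joint set of component means is due to \citet{cm} and \citet{mp}, and Lemma \ref{lem:content} adapts their result. \citet{kr} obtain layer-by-layer bounds for a multivalued mediator. They also solve for the smallest stayer shares when the mediator is totally ordered, and that case of Lemma \ref{lem:shares} should be credited to them. The case without restrictions is a theorem of \citet{em}. We know of no earlier classification of the restrictions under which the bounds are jointly sharp.

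Second, several papers study a scalar effect in a stratum of unidentified size. The closest is \citet{skk}. Building on \citet{dink}, they write the sharp bound as the root of an average of conditional programs, for general response types; see also \citet{jls}. They solve the conditional program explicitly for binary selection. Part (ii) of Theorem \ref{thm:formula} is their representation, and part (i) uses the support-function method of \citet{bmm}. What is new in that theorem is the solution of the conditional program for any number of layers.

Third, inference on such effects is studied by \citet{jls}, \citet{bai} and \citet{skk}, who use large-sample approximations. The last paper attains semiparametric efficiency under regularity conditions. Projecting a confidence region for the data distribution, as we do, is a standard device. The new part is the optimal rate as a function of the sample size, the stayer share and the number of layers. Finally, \citet{kim} studies identification in the multilayered model under semiparametric assumptions, which we do not impose.

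\section{Analytical Framework}\label{sec:frame}

\subsection{The multilayered sample selection model}
Let $Z\in\{0,1\}$ be the assignment and $X$ a vector of covariates. Under assignment $z$ a worker selects the layer $D_z\in\{0,\dots,K\}$, where $0$ is non-employment. Her response type is $T=(D_0,D_1)$. For $d\ge1$, her potential wage $Y_{z,d}$ lies in a closed interval $\mathcal Y$ with nonempty interior. We observe $X$, $Z$, $D=D_Z$ and, if $D\ge1$, the wage $Y=Y_{Z,D}$.

\begin{assumption}[Random assignment]\label{a:ra}
The potential wages are integrable. Together with $T$, they are independent of $Z$ given $X$, and $0<\PP(Z=1\mid X)<1$.
\end{assumption}

\begin{assumption}[Restrictions on response types]\label{a:rt}
For almost every $x$, the matrix with entries $p_{jk}=\PP[T=(j,k)\mid X=x]$ belongs to a known polyhedron $\cR$.
\end{assumption}

A \emph{model} is a distribution of all these variables that satisfies both assumptions and generates the observed distribution. We assume that one exists. KMV consider four choices of $\cR$.\footnote{These are their Assumptions 2 and 3(i)--(iii). We order the indices as in their verbal descriptions.}
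\begin{itemize}
\item[(LM)] Lee's monotonicity: $p_{d0}=0$ for $d\ge1$.
\item[(SM)] Strong monotonicity: $p_{jk}=0$ for $j>k$.
\item[(UP)] More upward than downward switchers: LM, and $p_{jk}\ge p_{kj}$ for $1\le j<k$.
\item[(ST)] More stayers than downward switchers: LM, and $p_{jj}\ge p_{jk}$ for $1\le k<j$.
\end{itemize}
We call $\cR$ a \emph{support restriction} if it only sets some off-diagonal entries to zero. A support restriction is \emph{tiered} if $\{0,\dots,K\}$ is cut into consecutive blocks and exactly the moves to a lower block are excluded. LM has two blocks, SM has $K+1$, and the unrestricted model has one.

\subsection{Parameters of interest}
For $d\ge1$ let
\[
S_d=\PP[T=(d,d)],\qquad N_d=\E\big[(Y_{1,d}-Y_{0,d})1\{T=(d,d)\}\big].
\]
The within-firm effect $\tau_d$ solves $N_d=\tau_dS_d$. It is the local controlled direct effect $\mathrm{LCDE}(d|d,d)$ of KMV. If $S_d=0$ it is unrestricted, so its bounds are trivial. Let $\cI\subseteq\R^K$ be the set of vectors $\tau$ that arise in some model, and let $\cI_d$ be its $d$th projection. The pointwise bounds are \emph{jointly sharp} if $\cI=\prod_d\cI_d$.

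For weights $w\in[0,1]^K$, the aggregate effect is
\[
\theta_w=\frac{\sum_dw_dN_d}{\sum_dw_dS_d},
\]
defined in models with a positive denominator. KMV take $w$ to be the indicator of a range of layers.

\subsection{Notation}
The following objects are conditional on $X=x$, which we usually suppress. Let $a_d=\PP(D=d\mid Z=0)$, $b_d=\PP(D=d\mid Z=1)$ and $m_d=\min(a_d,b_d)$. Let $\Theta$ be the set of nonnegative $p\in\cR$ with row sums $a$ and column sums $b$. The feasible stayer shares form the polytope
\[
\cS=\{(p_{11},\dots,p_{KK}):p\in\Theta\},\qquad \underline s_d=\min_{s\in\cS}s_d .
\]
We say that $\cS$ has a \emph{least element} if $\underline s\in\cS$. It is a \emph{box} if it is a product of intervals.

Let $G_{z,d}$ be the measure $\PP(Y\in\cdot\,,D=d\mid Z=z)$, and write $G_{z,d}(y)$ for its distribution function. Let $q_{z,d}(u)=\inf\{y:G_{z,d}(y)\ge u\}$ and $\Lambda_{z,d}(s)=\int_0^sq_{z,d}(u)\,du$. For $0<u<m_d$ define
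\[
\Delta^-_d(u)=q_{1,d}(u)-q_{0,d}(a_d-u),\qquad \Delta^+_d(u)=q_{1,d}(b_d-u)-q_{0,d}(u).
\]
The first function is nondecreasing and the second is nonincreasing. Put $g_d^\pm(s)=\int_0^s\Delta_d^\pm(u)\,du$ and
\[
I_d(s)=\big[g^-_d(s)/s,\;g^+_d(s)/s\big]\quad(0<s\le m_d),\qquad I_d(0)=\R .
\]
These intervals shrink as $s$ grows. Without covariates, the bound in Theorem 1(i) of KMV is $\cI_d=I_d(\underline s_d)$.

\section{The Empirical Content of the Model}\label{sec:content}

Every local direct or indirect effect in KMV is a difference of two means $\mu_{z,d|t}=\E[Y_{z,d}\mid T=t]$. The first lemma identifies all of these means jointly and then specializes to stayers. Define the compact convex set
\[
M(x)=\{(s,\nu)\in\R^{2K}:\ s\in\cS,\ \ g_d^-(s_d)\le \nu_d\le g_d^+(s_d)\text{ for all }d\ge1\}.
\]

\begin{lemma}\label{lem:content}
\begin{enumerate}
\item[(i)] Suppose there are no covariates. A matrix $p$ and numbers $\mu_{z,d|t}\in\mathcal Y$, for the types with $p_t>0$, arise in some model if and only if $p\in\Theta$ and the following holds. For every $z$, every $d\ge1$ and every set $A$ of types $t=(t_0,t_1)$ with $t_z=d$ and $p_t>0$,
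\[
\sum_{t\in A}p_t\,\mu_{z,d|t}\ \ge\ \Lambda_{z,d}\Big(\sum_{t\in A}p_t\Big),
\]
with equality when $A$ contains all such types.
\item[(ii)] With any covariates, $(S,N)$ arises in some model if and only if it equals $\E[(s(X),\nu(X))]$ for a measurable selection $(s(x),\nu(x))\in M(x)$.
\end{enumerate}
\end{lemma}

Part (ii) shows that the firms are linked only through $\cS$. The questions in the Introduction therefore turn on the shape of this polytope.

\section{Jointly sharp bounds in the multilayered sample selection model}\label{sec:main}

\subsection{Step 1: The set of stayer shares}
Let
\[
\ell_d=\Big(\sum_{j\le d}b_j-\sum_{j<d}a_j\Big)_+ .
\]
If $\cR$ is tiered and $d$ belongs to the block $C$, let
\[
c_d=a_d+b_d+\sum_{j\text{ above }C}a_j+\sum_{j\text{ below }C}b_j-1 .
\]
If $\cR$ is UP, take the single block $C=\{1,\dots,K\}$ and let $c_d=\ell_d-\sum_{j\in C\setminus d}m_j$. In both cases define
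\[
\xi_d(s)=s_d-\sum_{j\in C\setminus d}s_j-c_d .
\]

\begin{lemma}\label{lem:shares}
Let $\cR$ be tiered or UP. The diagonals of the matrices in $\Theta$ are exactly the vectors $s$ with
\begin{equation}\label{eq:block}
0\le s_d\le m_d\quad\text{and}\quad \xi_d(s)\ge0\qquad\text{for all }d .
\end{equation}
Here $d$ runs over $0,\dots,K$ in the tiered case and over $1,\dots,K$ under UP. Moreover, for distinct $d,e$ in the same block,
\begin{equation}\label{eq:pair}
\xi_d(s)+\xi_e(s)\ge0\qquad\text{whenever }0\le s\le m .
\end{equation}
The set $\cS$ has the least element $\underline s_d=(c_d)_+$. Under SM it is the box $\prod_d[\ell_d,m_d]$.
\end{lemma}

By \eqref{eq:pair}, at most one layer in each block has $c_d>0$. Under LM or UP, therefore, at most one of the $K$ firms has nontrivial pointwise bounds.

We now turn to an arbitrary support restriction. Its \emph{graph} has a control vertex $j^0$ and a treated vertex $j^1$ for each layer $j$. It has an edge $j^0k^1$ for each permitted type $(j,k)$. The edges $d^0d^1$ with $d\ge1$ are \emph{stayer edges}.

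\begin{definition}
Take a cycle through two stayer edges $d^0d^1$ and $e^0e^1$. Deleting these edges leaves two paths, labelled $\Gamma_1$ and $\Gamma_2$ in either order. The labelled cycle is a \emph{bottleneck} if no other edge of the graph joins a control vertex of $\Gamma_1$ to a treated vertex of $\Gamma_2$. A bottleneck is \emph{parallel} if $\Gamma_1$ contains both $d^0$ and $e^0$.
\end{definition}

In a parallel bottleneck, workers can pass from $\Gamma_1$ to $\Gamma_2$ only by staying at $d$ or staying at $e$. Fewer stayers at one firm then means more at the other.

\begin{lemma}\label{lem:graph}
Let $\cR$ be a support restriction.
\begin{enumerate}
\item[(i)] $\cS$ has a least element for all $(a,b)$ with $\Theta\ne\emptyset$ if and only if the graph has no parallel bottleneck.
\item[(ii)] $\cS$ is a box for all such $(a,b)$ if and only if the graph has no bottleneck.
\end{enumerate}
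\end{lemma}

There is no parallel bottleneck if, for every two firms, a move in at least one direction is permitted. Partial orders can behave differently. Suppose that firm 1 offers neither of two amenities, firms 2 and 3 offer one each, firm 4 offers both, and training never costs a worker an amenity. Then the paths $\Gamma_1=2^0\,4^1\,3^0$ and $\Gamma_2=2^1\,1^0\,3^1$ form a parallel bottleneck.

\subsection{Step 2: Jointly sharp bounds on the treatment effects}

\begin{theorem}\label{thm:joint}
Suppose Assumptions \ref{a:ra} and \ref{a:rt} hold.
\begin{enumerate}
\item[(i)] Without covariates,
\[
\cI=\bigcup_{s\in\cS}\ \prod_{d=1}^K I_d(s_d).
\]
The pointwise bounds are jointly sharp if $\cS$ has a least element. If the measures $G_{1,d}$ are atomless, this condition is also necessary.
\item[(ii)] Let $\cR$ be a support restriction. The bounds are jointly sharp for every observed distribution without covariates if and only if the graph has no parallel bottleneck. They are jointly sharp for every observed distribution with covariates if and only if the graph has no bottleneck.
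\item[(iii)] Under the restrictions of KMV, the bounds are jointly sharp for every observed distribution in exactly the following cases.
\begin{center}
\begin{tabular}{lcccc}
\toprule
 & LM & SM & UP & ST\\
\midrule
Without covariates & all $K$ & all $K$ & all $K$ & $K\le2$\\
With covariates & $K=1$ & all $K$ & $K=1$ & $K=1$\\
\bottomrule
\end{tabular}
\end{center}
\end{enumerate}
\end{theorem}

When the bounds are jointly sharp, the identified set of any function of $\tau$ is its range over the rectangle. This covers contrasts between firms and averages with known weights. In particular, zero effects at all firms are then compatible with the data as soon as each interval contains zero.

The next result describes $\cI$ whether or not it is a rectangle, and it bounds the aggregate. For $w,\tau\in\R^K$ define the nondecreasing functions $\psi_0=0$ and
\[
\psi_d(u)=\begin{cases}w_d\,(\Delta_d^-(u)-\tau_d)&\text{if }w_d\ge0,\\ w_d\,(\Delta_d^+(u)-\tau_d)&\text{if }w_d<0.\end{cases}
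\]
Let $h_d(\lambda)=\int_0^{m_d}(\lambda-\psi_d(u))_+\,du$ and
\begin{equation}\label{eq:V}
V(w,\tau\mid x)=\min_{s\in\cS}\ \sum_{d=1}^K\int_0^{s_d}\psi_d(u)\,du .
\end{equation}

\begin{theorem}\label{thm:formula}
Suppose Assumptions \ref{a:ra} and \ref{a:rt} hold, with any covariates.
\begin{enumerate}
\item[(i)] $\cI=\{\tau:\ \E V(w,\tau\mid X)\le0\text{ for all }w\in\R^K\}$.
\item[(ii)] Let $w\in[0,1]^K$, and suppose $\theta_w$ is defined in some model. Its identified set is an interval with endpoints
\[
\underline\theta_w=\sup\{\theta:\E V(w,\theta\mathbf 1\mid X)\ge0\},\qquad
\overline\theta_w=\inf\{\theta:\E V(-w,\theta\mathbf 1\mid X)\ge0\}.
\]
\item[(iii)] If $\cR$ is tiered or UP, then
\begin{equation}\label{eq:closed}
V=\sum_{\text{blocks }C}\ \max_{d\in C}\ \sup_{\lambda\ge0}\Big\{\lambda c_d-h_d(\lambda)-\sum_{j\in C\setminus d}h_j(-\lambda)\Big\}.
\end{equation}
Under SM this reduces to
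\begin{equation}\label{eq:SM}
V=\sum_{d=1}^K\Big\{\int_0^{\ell_d}\psi_d(u)\,du+\int_{\ell_d}^{m_d}\min\{\psi_d(u),0\}\,du\Big\}.
\end{equation}
\end{enumerate}
\end{theorem}

Formula \eqref{eq:SM} gives a trimming rule for the lower bound on the aggregate. At each firm, pair the lowest treated wages with the highest control wages. Keep the first $\ell_d$ of mass, which must consist of stayers. Beyond that, keep a pair exactly when its wage gap is below the bound itself. This last step is the correction to the weighted average of pointwise bounds, which KMV show can be invalid.

\subsection{Inference}
In this subsection there are no covariates and $\mathcal Y=[0,1]$. Set $Y=0$ when $D=0$, so that $G_{z,0}$ is defined. We observe independent i.i.d.\ samples from the two arms, of sizes $n_0,n_1\ge n$. Write $P=(P_0,P_1)$ for the laws of $(D,Y)$ in the two arms and $\widehat P$ for the empirical laws. Define
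\[
\rho_1(P,Q)=\max_{z,d}|P_z(D\le d)-Q_z(D\le d)|,\qquad
\rho_2(P,Q)=\sum_{z=0}^1\sum_{d=0}^K\sup_y|G^P_{z,d}(y)-G^Q_{z,d}(y)| .
\]
For $\alpha\in(0,1)$, set
\[
\varepsilon_1=\sqrt{\frac{\log(8/\alpha)}{2n}},\qquad
\varepsilon_2=\frac{5\sqrt{K+1}+2\sqrt{\log(2/\alpha)}}{\sqrt n}.
\]
Let $\mathcal C$ be the set of $Q$ with $\Theta(Q)\ne\emptyset$ and $\rho_i(Q,\widehat P)\le\varepsilon_i$ for $i=1,2$. Let $\widehat L_w$ and $\widehat U_w$ be the infimum and supremum of $\theta_w$ over all models that generate some $Q\in\mathcal C$. Finally, let $\sigma_w(P)=\min_{s\in\cS}\sum_dw_ds_d$ be the smallest feasible weighted share of stayers.

\begin{theorem}\label{thm:inf}
\begin{enumerate}
\item[(i)] For every $n$ and every $P$ with $\Theta(P)\neq\emptyset$, the following hold simultaneously for all $w\in[0,1]^K$ with probability at least $1-\alpha$. The interval $[\widehat L_w,\widehat U_w]$ contains the identified set of $\theta_w$. If $\sigma_w(P)>0$, then
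\[
\max\{\underline\theta_w-\widehat L_w,\ \widehat U_w-\overline\theta_w\}\le\frac{\kappa\,\varepsilon_2}{\sigma_w(P)},
\]
where $\kappa$ depends only on $\cR$. If $\cR$ is tiered or UP, with $J$ blocks, the numerator can be replaced by $16\varepsilon_2+8J\varepsilon_1$.
\item[(ii)] Let $\cR$ be tiered with $J\ge3$ blocks, and let $\alpha\le1/4$, $0<\sigma\le1/8$ and $n_0=n_1=n$. There is $w\in\{0,1\}^K$ with the following property. Let $\widetilde L$ be any statistic with $\PP(\widetilde L\le\theta_w)\ge1-\alpha$ in every model with $\sigma_w\ge\sigma$. Then, for some $P$ with $\sigma\le\sigma_w(P)\le2\sigma$,
\[
\PP\Big(\underline\theta_w-\widetilde L\ \ge\ \min\Big\{\frac12,\ \frac{J-2}{16\,\sigma\sqrt n}\Big\}\Big)\ge\frac12 .
\]
\end{enumerate}
\end{theorem}

For fixed $\alpha$ and $J\ge\max\{3,\sqrt K\}$, the two parts agree up to constants. Under SM with $K\ge2$, the minimax excess length is therefore of order $\min\{1,K/(\sigma\sqrt n)\}$. The aggregate bounds can be learned uniformly if and only if $K=o(\sigma\sqrt n)$. This limits how finely firms can usefully be ranked.

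\begin{remark}[Computation]
To find $\widehat L_w$, round the treated wages under $Q$ down, and the control wages up, to the nearest value that is $0$, $1$ or observed in the same cell. This keeps $Q$ in $\mathcal C$ and can only lower $\underline\theta_w(Q)$. On that grid the constraints are linear in $Q$, in $p$, in the stayers' part of $Q$ and in auxiliary bounds on the suprema in $\rho_2$. The objective is a ratio of linear functions. By the transformation of \citet{cc}, $\widehat L_w$ is the value of one linear program, and so is $\widehat U_w$.
\end{remark}

\section{Illustrations}\label{sec:ill}

\subsection{Three firms under ST}\label{sec:ex}
Let everyone be employed, with shares $(6,2,4)/12$ at firms $1,2,3$ in both arms. The matrices
\[
\frac1{12}\begin{pmatrix}3&1&2\\1&1&0\\2&0&2\end{pmatrix}
\qquad\text{and}\qquad
\frac1{12}\begin{pmatrix}6&0&0\\0&0&2\\0&2&2\end{pmatrix}
\]
satisfy ST, so $\underline s_1\le1/4$ and $\underline s_2=0$. But ST implies $p_{21}\le s_2$ and $p_{31}\le a_3/2=1/6$. The first column then gives
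\begin{equation}\label{eq:ex}
s_1+s_2\ge1/3\qquad\text{for all }s\in\cS .
\end{equation}
Hence $\cS$ has no least element.

Let wages at firm $d$ be uniform on $[0,1]$ in the control arm and on $[\beta_d,1+\beta_d]$ in the treated arm, with $\beta=(0.45,0.9,0)$. For $s>0$, the endpoints of $I_d(s)$ are $\beta_d\pm(1-s/a_d)$. Mixing the two matrices shows that, for each firm separately, some model has stayers at that firm and a zero effect on them. However, $\tau_1\le0$ requires $s_1\le0.275$. By \eqref{eq:ex} this forces $s_2/a_2\ge0.35$, and so $\tau_2\ge0.25$. The data imply a positive within-firm effect, which none of the three pointwise intervals reveals.

\subsection{Job Corps}
KMV classify firms by whether they offer health insurance ($H$) or not ($L$). We treat their estimates for week 90 as population values. Under SM these give $s_H=0.2239$, $s_L\in[0.2228,0.2229]$, $\cI_H=[-0.0018,0.0750]$ and $\cI_L=[-0.0191,0.0673]$. By Theorem \ref{thm:joint}, the point $(0,0)$ is feasible. This supplies a step that their pure-sorting interpretation needs.

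For the aggregate, the second integral in \eqref{eq:SM} runs over a mass of about $0.0001$. Monotonicity of $\Delta_L^\pm$ shows that it moves the bounds by less than $10^{-5}$. The sharp interval is therefore about $[-0.010,0.071]$. KMV tabulate the slightly wider interval $[-0.0136,0.0749]$, evaluated at shares just outside $\cS$.

\section{Conclusion}\label{sec:conc}

The joint content of the multilayered selection model is governed by the polytope of stayer shares. Its shape decides whether firm-by-firm bounds can be combined, and it yields explicit aggregate bounds and rate-optimal inference.

Some limits remain. Under ST we evaluate \eqref{eq:V} only as a convex program. Theorem \ref{thm:inf} requires bounded outcomes and no covariates, and its constants are conservative. Its two bounds need not match when there are few blocks, as under LM, so the optimal dependence on $K$ in that case is open.

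\appendix
\section{Proofs of the Main Results}

For a vector $v$ and a set $A$, write $v(A)=\sum_{j\in A}v_j$.

\subsection{Proof of Lemma \ref{lem:content}}
\begin{proof}
Let $H_{z,t}$ be the law of $Y_{z,t_z}$ given $T=t$. In any model, $p\in\Theta$ and
\begin{equation}\label{eq:mix}
G_{z,d}=\sum_{t:\,t_z=d}p_tH_{z,t}\qquad(z\in\{0,1\},\ d\ge1).
\end{equation}
Conversely, as in KMV, any $p\in\Theta$ and any laws satisfying \eqref{eq:mix} come from a model. Draw $T$ from $p$ and draw the wages $Y_{z,t_z}$ independently from $H_{z,t}$. Set every other potential wage to a constant that may depend on $T$, and draw $Z$ independently. The same construction works given $X$ if its ingredients are measurable in $x$.

(i) A submeasure of $G_{z,d}$ with mass $s$ has first moment at least $\Lambda_{z,d}(s)$. This gives necessity. For sufficiency, fix $(z,d)$. The set function $v(A)=\Lambda_{z,d}(p(A))$ is supermodular because $\Lambda_{z,d}$ is convex. By \citet{shapley}, the vectors $y$ with $y(A)\ge v(A)$ for all $A$, and with equality for the full set, form the convex hull of the marginal vectors of $v$. A marginal vector lists the increments of $v$ along one ordering of the types. It equals $(p_t\mu_{z,d|t})_t$ when the types receive consecutive segments of the quantile function in that order. Mixing these allocations gives every point of the hull. Different pairs $(z,d)$ involve different laws $H_{z,t}$, so they can be treated separately.

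(ii) Given $X=x$, the stayers at $d$ form a submeasure of mass $s_d$ of both $G_{0,d}$ and $G_{1,d}$. In each arm, its first moment lies between those of the lowest and the highest quantile segments of that mass. Hence $(s(x),\nu(x))\in M(x)$.

Conversely, take a measurable selection. Let $p(x)$ be the matrix of least Euclidean norm in $\Theta$ with stayer shares $s(x)$. Write $\nu_d=\gamma_dg_d^-(s_d)+(1-\gamma_d)g_d^+(s_d)$ with $\gamma_d(x)\in[0,1]$ measurable. With weight $\gamma_d$, give the stayers the lowest treated segment and the highest control segment. With weight $1-\gamma_d$, do the reverse. Divide the rest of each $G_{z,d}$ among the other types in proportion to their probabilities. Then \eqref{eq:mix} holds.
\end{proof}

\subsection{Proof of Lemma \ref{lem:shares}}
\begin{proof}
We use the supply--demand theorem \citep{gale}. Nonnegative vectors $x,y$ with the same total $t$ are the row and column sums of a nonnegative matrix supported on a given set of pairs if and only if $x(U)+y(U')\le t$ whenever $U\times U'$ contains none of those pairs.

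\emph{Tiered restrictions.} For a block $C$, let $C^+$ and $C^-$ be the layers above and below it. Since $\Theta\ne\emptyset$ and nobody moves to a lower block,
\begin{equation}\label{eq:dom}
a(C\cup C^+)+b(C^-)\le1,\qquad a(C^+)+b(C\cup C^-)\le1 .
\end{equation}
A vector $0\le s\le m$ is a feasible diagonal if and only if $x=a-s$ and $y=b-s$ are the margins of a nonnegative matrix on the permitted off-diagonal pairs. Here $t=1-\sum_js_j$.

Let $U,U'$ be nonempty with no such pair in $U\times U'$, and let $C$ be the lowest block that meets $U$. Then $U'$ misses $C^+$. If $U'$ also misses $C$, the pair $(U,U')$ is contained in $(C\cup C^+,C^-)$, and the inequality for the latter is the first part of \eqref{eq:dom}. Otherwise $U\cap C=U'\cap C=\{d\}$ for some $d$. The pair is then contained in $(\{d\}\cup C^+,\{d\}\cup C^-)$. This larger pair also contains no permitted off-diagonal pair, and its inequality rearranges to $\xi_d(s)\ge0$. This proves \eqref{eq:block}. Under SM the blocks are singletons and $(c_d)_+=\ell_d$, which gives the box.

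For $d\ne e$ in $C$, put $C'=C\setminus\{d,e\}$. Adding the two parts of \eqref{eq:dom} gives $c_d+c_e\le-a(C')-b(C')\le-2m(C')$. Since $\xi_d(s)+\xi_e(s)=-2s(C')-c_d-c_e$, inequality \eqref{eq:pair} follows.

\emph{UP.} Let $p\in\Theta$ have stayer shares $s$. Let $B$ be symmetric, with $B_{jk}=p_{kj}$ for $1\le j<k$ and with zeros on the diagonal and in row $0$. Let $v$ be its vector of row sums, so that $v_d\le\sum_{j\ne d}v_j$. The matrix $p-B+\operatorname{diag}(v)$ is nonnegative, upper triangular and has margins $(a,b)$. By the SM case, $\ell_d\le s_d+v_d\le m_d$ for $d\ge1$. Therefore
\[
\ell_d-s_d\le v_d\le\sum_{j\in C\setminus d}(m_j-s_j),
\]
which gives $\xi_d(s)\ge0$. We have also shown that $\ell_d\le m_d$ and that some matrix with these margins satisfies SM.

Conversely, let $s$ satisfy \eqref{eq:block}. Put $v_0=0$ and
\[
v_d=\min\Big\{m_d-s_d,\ \sum_{j\in C\setminus d}(m_j-s_j)\Big\}.
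\]
The second term is strictly smaller for at most one $d$, so $2v_d\le\sum_jv_j$ for all $d$. The supply--demand theorem gives a nonnegative matrix with zero diagonal and both margins $v$. Let $B$ be its average with its transpose. Since $\ell_d\le s_d+v_d\le m_d$, some $p'$ with margins $(a,b)$ satisfies SM and has stayer shares $s+v$. Then $p'+B-\operatorname{diag}(v)$ lies in $\Theta$ and has stayer shares $s$. Finally, $c_d+c_e=(\ell_d-m_d)+(\ell_e-m_e)-2m(C')\le-2m(C')$, so \eqref{eq:pair} follows as before.

\emph{Least element.} Every feasible $s$ has $(c_d)_+\le s_d\le m_d$. By \eqref{eq:pair} at $s=0$, we have $c_d+c_e\le0$ within a block. Thus at most one $c_d$ per block is positive, and the vector with entries $(c_d)_+$ satisfies \eqref{eq:block}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:graph}}
\begin{proof}
\emph{Necessity.} Take a bottleneck. Let $p$ put the same mass $\gamma$ on each edge of its cycle, and let $(a,b)$ be the margins of $p$. Put $\epsilon_d=1$ if $d^0\in\Gamma_1$ and $\epsilon_d=-1$ otherwise, and define $\epsilon_e$ in the same way.

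Any $p'\in\Theta$ is supported on edges between vertices of the cycle. Consider its mass from control vertices of $\Gamma_1$ to treated vertices of $\Gamma_2$, minus its mass from control vertices of $\Gamma_2$ to treated vertices of $\Gamma_1$. This difference equals the control mass of $\Gamma_1$ minus the treated mass of $\Gamma_1$. It is thus fixed by the margins, and evaluating it at $p$ gives $(\epsilon_d+\epsilon_e)\gamma$. Only the two stayer edges can enter with a positive sign. Hence
\begin{equation}\label{eq:cut}
\epsilon_dp'_{dd}+\epsilon_ep'_{ee}\ge\epsilon_d\gamma+\epsilon_e\gamma .
\end{equation}
Alternately adding and subtracting a small mass around the cycle preserves the margins. So $\epsilon_dp'_{dd}$ can be made smaller than $\epsilon_d\gamma$, and likewise for $e$. By \eqref{eq:cut}, the two cannot happen together. Thus $\cS$ is not a box. If the bottleneck is parallel, then $\epsilon_d=\epsilon_e=1$ and $\cS$ has no least element.

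\emph{Sufficiency.} Fix $p\in\Theta$. Call an oriented cycle of the graph \emph{admissible} if $p$ is positive on each edge that it traverses from a treated to a control vertex. We say that the cycle \emph{lowers} those edges and \emph{raises} its other edges. Moving a small mass in this way gives another matrix in $\Theta$.

For $p'\in\Theta$, orient the edges with $p'>p$ from control to treated and those with $p'<p$ the other way. Then $|p'-p|$ is a circulation, so it decomposes into admissible cycles. Hence, if $p'_{dd}<p_{dd}$, some admissible cycle lowers $d^0d^1$. If $p'_{dd}>p_{dd}$, some admissible cycle raises it.

Take a shortest admissible cycle that traverses $d^0d^1$ in a given direction. Suppose it contains another stayer edge $e^0e^1$. Let $\Gamma_1$ be its part after $d^0d^1$ and before $e^0e^1$, and let $\Gamma_2$ be the remaining path. Suppose a third edge joined a control vertex of $\Gamma_1$ to a treated vertex of $\Gamma_2$. Using it as a shortcut would give a shorter admissible cycle through $d^0d^1$, because an edge can always be raised. So the cycle is a bottleneck. If it lowers $d^0d^1$ and raises $e^0e^1$, then $\Gamma_1$ runs from $d^0$ to $e^0$ and the bottleneck is parallel.

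For (i), let $p$ minimize $\sum_{d\ge1}p_{dd}$, and suppose $p_{dd}>\underline s_d$ for some $d$. A shortest admissible cycle that lowers $d^0d^1$ raises no stayer edge. Moving mass around it lowers the sum, which is a contradiction.

For (ii), the shortest cycles contain no second stayer edge. So, unless $s_d$ is already at its maximum over $\cS$, it can be increased with the other coordinates fixed. The same holds for decreases. By compactness and convexity, each coordinate can be set to any value in its range without changing the others. Hence $\cS$ is a box.
\end{proof}

\subsection{Proof of Theorem \ref{thm:joint}}
\begin{proof}
(i) The formula is Lemma \ref{lem:content}(ii) without covariates. Since the intervals are nested, $\cI_d=I_d(\underline s_d)$, and $\underline s\in\cS$ implies $\cI=\prod_d\cI_d$.

Suppose instead that $\underline s\notin\cS$. By compactness there is $\eta>0$ such that every $s\in\cS$ has $s_d\ge\underline s_d+\eta$ for some $d$. If $G_{1,d}$ is atomless, then $\Delta_d^-$ is strictly increasing, and so is $g_d^-(s)/s$. We can therefore choose $\tau_d\in I_d(\underline s_d)$ that lies in no $I_d(s)$ with $\underline s_d+\eta\le s\le m_d$. The resulting vector is in $\prod_d\cI_d$ but not in $\cI$.

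We next record two facts about covariates. First, suppose $\cS$ is a box at every $x$. Given $\tau_d\in\cI_d$ for each $d$, take a selection $(s^d,\nu^d)$ of $M$ that attains $\tau_d$. Then $(s^d_d,\nu^d_d)_{d\ge1}$ is again a selection of $M$, and it attains the whole vector $\tau$. So the bounds are jointly sharp.

Second, suppose $\cS$ is not a box for some margins $(a,b)$, and that $\cR$ allows a point mass on each type $(d,d)$. Rescale so that $0,1\in\mathcal Y$, and let $X$ be uniform on $\{0,\dots,K\}$. At $X=0$, use the margins $(a,b)$ and let $Y=Z$. At $X=d\ge1$, let $D=d$ and $Y=0$ in both arms. Then $\tau_d=s_d/(1+s_d)$, where $s$ is the vector of stayer shares at $X=0$. Thus $\cI$ is the image of $\cS$ under a map that is strictly increasing in each coordinate separately, and it is not a product.

(ii) Combine Lemma \ref{lem:graph} with (i), using uniform wage distributions for necessity, and with the two facts above.

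(iii) The case $K=1$ is trivial. Without covariates, LM, SM and UP follow from Lemma \ref{lem:shares} and (i). For $K=2$, ST adds to LM only the inequality $s_2\ge a_2/2$, because $p_{21}=a_2-s_2$. Each inequality defining $\cS$, written with $\ge$, then has at most one positive coefficient. So $\cS$ is closed under coordinatewise minima and, being compact, has a least element. For $K\ge3$, use Section \ref{sec:ex} and leave any further layers empty.

With covariates, SM gives a box by Lemma \ref{lem:shares}. For the other three restrictions and $K\ge2$, let $a_1=a_2=b_1=b_2=1/2$. Then $s_1=s_2$ on $\cS$, and the common value can be $1/4$ or $1/2$. So $\cS$ is not a box, and the second fact applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:formula}}
\begin{proof}
Let $\mathcal M$ be the set of vectors $(S,N)$ that arise in some model. The measurable selections of $M$ form a convex closed subset of $L^1$. They are dominated by an integrable function, because $|\nu_d(x)|\le\sum_z\int|y|\,dG_{z,d}$. They therefore form a weakly compact set, and Lemma \ref{lem:content}(ii) shows that $\mathcal M$ is compact and convex.

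By the definition of $\psi_d$, the number $V(w,\tau\mid x)$ is the minimum of $\sum_dw_d(\nu_d-\tau_ds_d)$ over $M(x)$. A minimizer can be chosen measurably \citep[Theorem 18.19]{ab}. Hence
\begin{equation}\label{eq:supp}
\E V(w,\tau\mid X)=\min_{(S,N)\in\mathcal M}\ \sum_dw_d(N_d-\tau_dS_d).
\end{equation}

(i) We have $\tau\in\cI$ if and only if the compact convex set $\{(N_d-\tau_dS_d)_d:(S,N)\in\mathcal M\}$ contains the origin. By separation, this holds if and only if \eqref{eq:supp} is nonpositive for every $w$.

(ii) The identified set is the continuous image of the convex subset of $\mathcal M$ on which $\sum_dw_dS_d>0$. It is thus an interval. Elsewhere on $\mathcal M$ we also have $\sum_dw_dN_d=0$. By \eqref{eq:supp}, $\theta$ is a lower bound for $\theta_w$ if and only if $\E V(w,\theta\mathbf 1\mid X)\ge0$. The upper bound follows in the same way with $-w$.

(iii) By Lemma \ref{lem:shares}, problem \eqref{eq:V} separates across blocks. Fix a block $C$ and consider the convex function $\phi(s)=\sum_{j\in C}\int_0^{s_j}\psi_j$ on $\prod_{j\in C}[0,m_j]$. Let $V_C$ be its minimum subject to all the constraints $\xi_j\ge0$ with $j\in C$. Let $V_{C,d}$ be its minimum subject to $\xi_d\ge0$ alone.

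We claim that $V_C=\max_dV_{C,d}$. Clearly $V_C\ge V_{C,d}$ for every $d$. Let $s^\circ$ minimize $\phi$ with none of these constraints. If $s^\circ$ is feasible, the claim holds. Otherwise $\xi_d(s^\circ)<0$ for some $d$. Let $s^d$ attain $V_{C,d}$. The segment from $s^\circ$ to $s^d$ contains a point $s$ with $\xi_d(s)=0$, and convexity gives $\phi(s)\le\phi(s^d)$. By \eqref{eq:pair}, this point satisfies all the other constraints. Hence $V_C\le V_{C,d}$, which proves the claim.

The domain of $\phi$ is compact and convex, and $\phi(s)-\lambda\xi_d(s)$ is continuous, convex in $s$ and affine in $\lambda$. The minimax theorem therefore gives
\[
V_{C,d}=\sup_{\lambda\ge0}\ \min_{s}\{\phi(s)-\lambda\xi_d(s)\}.
\]
Since $\psi_j$ is nondecreasing, $\min_{0\le s\le m_j}\int_0^s(\psi_j-\lambda)=-h_j(\lambda)$ for every real $\lambda$. Applying this to each coordinate gives \eqref{eq:closed}. Under SM, minimizing $\int_0^{s_d}\psi_d$ over $[\ell_d,m_d]$ gives \eqref{eq:SM}.
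\end{proof}

\subsection{Proof of Theorem \ref{thm:inf}}
\begin{proof}
\emph{(i) Coverage.} The Dvoretzky--Kiefer--Wolfowitz inequality \citep{massart} states that an empirical distribution function based on $k$ draws has uniform error above $t$ with probability at most $2e^{-2kt^2}$. Applied to $D$ in each arm, it gives $\PP(\rho_1(\widehat P,P)>\varepsilon_1)\le\alpha/2$. Integrating it shows that the expected uniform error is at most $1.26/\sqrt k$.

Consider a cell $(z,d)$ with probability $\pi$ and random count $k$. Conditioning on $k$ gives
\[
\E\sup_y|\widehat G_{z,d}(y)-G_{z,d}(y)|\le\E\Big|\frac k{n_z}-\pi\Big|+1.26\,\frac{\E\sqrt k}{n_z}\le2.26\sqrt{\frac{\pi}{n_z}} .
\]
By the Cauchy--Schwarz inequality, $\E\rho_2(\widehat P,P)\le5\sqrt{(K+1)/n}$. One observation in arm $z$ changes $\rho_2$ by at most $2/n_z$. The bounded differences inequality \citep{mcd} then gives $\PP(\rho_2>\E\rho_2+t)\le e^{-nt^2/4}$, and so $\PP(\rho_2>\varepsilon_2)\le\alpha/2$. Hence $P\in\mathcal C$ with probability at least $1-\alpha$, which implies coverage for all $w$.

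\emph{Excess length.} Work on this event. Take $Q\in\mathcal C$ and write $\rho_i=\rho_i(P,Q)\le2\varepsilon_i$. Let $\delta_d=\sum_z\sup_y|G^P_{z,d}(y)-G^Q_{z,d}(y)|$, so that $\sum_d\delta_d=\rho_2$. Since $q_{z,d}(u)>y$ if and only if $u>G_{z,d}(y)$,
\[
g_d^-(s)=\int_0^1\Big[(s-G_{1,d}(y))_+-\min\{s,\,a_d-G_{0,d}(y)\}\Big]dy .
\]
The integrand is $1$-Lipschitz in $s$. Hence
\[
|g_d^{-,Q}(s'_d)-g_d^{-,P}(s_d)|\le|s'_d-s_d|+2\delta_d .
\]
Take $s'\in\cS(Q)$ with $B'=\sum_dw_ds'_d>0$, and put $A'=\sum_dw_dg_d^{-,Q}(s'_d)$. For $s\in\cS(P)$, define $A$ and $B$ in the same way under $P$. Then $|A'|\le B'$, $B\ge\sigma_w(P)$ and $A/B\ge\underline\theta_w(P)$. Therefore
\begin{equation}\label{eq:ratio}
\underline\theta_w(P)-\frac{A'}{B'}\le\frac{|A-A'|+|B-B'|}{B}\le\frac{2\|s-s'\|_1+2\rho_2}{\sigma_w(P)} .
\end{equation}
The infimum of $A'/B'$ over $Q$ and $s'$ is $\widehat L_w$. The same argument applies to $\widehat U_w$, with the two arms exchanged. It remains to choose $s$ close to $s'$.

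By \citet{hoffman}, the distance from a point to a nonempty polyhedron is at most a constant times its largest constraint violation, and the constant depends only on the coefficient matrix. A matrix in $\Theta(Q)$ violates only the margin constraints of $\Theta(P)$, each by at most $\rho_2$. So we can take $\|s-s'\|_1\le H\rho_2$, with $H$ depending only on $\cR$. This gives $\kappa=4H+4$.

Now let $\cR$ be tiered or UP. In the tiered case, include the coordinate $0$ in $s'$. Let $s''_d=\min\{s'_d,m_d^P\}$, so that $|s''_d-s'_d|\le\delta_d$. The formulas for $c_d$ give
\[
\xi_d^P(s'')\ge-2\delta_d-2\rho_1\quad\text{(tiered)},\qquad \xi_d^P(s'')\ge-\rho_2-2\rho_1\quad\text{(UP)} .
\]
By \eqref{eq:pair}, at most one constraint per block is violated. Suppose it is the $d$th. Within that block, move $s''$ toward the point with $d$th coordinate $m_d$ and all other coordinates zero. At that point $\xi_d=m_d-c_d\ge0$. Along the segment, $\xi_d$ increases by exactly the $\ell^1$ distance travelled. Stop when $\xi_d=0$, at which point \eqref{eq:pair} gives the other constraints. The result is feasible under $P$, and
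\[
\|s-s'\|_1\le\rho_2+(2\rho_2+2J\rho_1).
\]
The numerator in \eqref{eq:ratio} is then at most $8\rho_2+4J\rho_1\le16\varepsilon_2+8J\varepsilon_1$.

\emph{(ii)} We use Le Cam's two-point method. Let $k=J-2$. Keep the lowest layer of each block and leave the other layers empty. Relabel the retained layers $0,1,\dots,k+1$; on them the restriction is SM. Let $w$ be the indicator of $\{1,\dots,k\}$.

For $r\in[\sigma,2\sigma]$, put $f=(1/4-r)/k\in[0,1/4]$ and define $P^r$ by
\[
a=\Big(\tfrac12,\ \tfrac1{4k},\dots,\tfrac1{4k},\ \tfrac14\Big),\qquad
b=\Big(\tfrac12-f,\ \tfrac1{4k},\dots,\tfrac1{4k},\ \tfrac14+f\Big).
\]
In each treated layer $1,\dots,k$, put mass $\sigma/k$ on $Y=0$ and the rest on $Y=1$. All other wages are $0$. The treated layer distribution dominates the control one, so $\Theta\ne\emptyset$. For $1\le d\le k$ we have $\ell_d=r/k$ and $g_d^-(s)=(s-\sigma/k)_+$. By Lemmas \ref{lem:content} and \ref{lem:shares},
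\[
\sigma_w(P^r)=r,\qquad \underline\theta_w(P^r)=1-\sigma/r ,
\]
and this lower bound is attained.

Let $\delta=\min\{\sigma,k/(8\sqrt n)\}$. The laws $P^\sigma$ and $P^{\sigma+\delta}$ differ only in two treated cells. These differ by $\delta/k$ each and have mass at least $1/4$. The $\chi^2$ divergence for one treated observation is thus at most $8\delta^2/k^2$. It follows that the Kullback--Leibler divergence between the samples is at most $8n\delta^2/k^2\le1/8$. By Pinsker's inequality, their total variation distance is at most $1/4$.

Some model generating $P^\sigma$ has $\theta_w=0$, so $\widetilde L\le0$ with probability at least $3/4$ under $P^\sigma$. The same event has probability at least $1/2$ under $P^{\sigma+\delta}$. Under that law,
\[
\underline\theta_w=\frac{\delta}{\sigma+\delta}\ge\frac{\delta}{2\sigma}=\min\Big\{\frac12,\ \frac{k}{16\,\sigma\sqrt n}\Big\}. \qedhere
\]
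\end{proof}

\end{document}
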